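\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Bz}{\mathbb B}
\newcommand{\Cz}{\mathbb C}
\newcommand{\id}{\textup{id}}
\newcommand{\env}{\textup{env}}
\newcommand{\spn}{\operatorname{span}}

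\begin{document}

\title{A dilation proof that normal coactions extend to the C*-envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brix, Bruce, and Dor-On used non-abelian duality to extend normal coactions of discrete groups from operator algebras to their C*-envelopes. We give a one-page proof of their theorem, based on a single dilation and the Schwarz inequality. No approximate identity is needed. A separate example shows that normality cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of the theorem of Brix, Bruce, and Dor-On \cite{BBD} that the C*-envelope inherits normal coactions of discrete groups (Theorem~\ref{thm:A}). We apply the Dritschel--McCullough dilation theorem once, and then write down a unitary that implements the coaction. The argument involves no duality theory, and it removes the assumption in \cite{BBD} that the algebra has a contractive self-adjoint approximate identity. We also show that the remaining assumption, normality, is needed (Theorem~\ref{thm:B}).

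\subsection*{Context and main result}
Among the C*-algebras generated by a completely isometric copy of an operator algebra $\A$, there is one that is a quotient of all the others. This is the C*-envelope $C^*_\env(\A)$, proposed by Arveson \cite{Arv69} and constructed by Hamana \cite{Ham79}. Dritschel and McCullough \cite{DM05} later gave a second construction, by dilating an arbitrary representation to one with the unique extension property.

Completely isometric automorphisms of $\A$ extend to $C^*_\env(\A)$. Hence so do coactions of discrete abelian groups, which amount to actions of the compact dual group. For non-abelian groups there is no dual group to appeal to. Dor-On, Kakariadis, Katsoulis, Laca, and Li \cite{DKKLL} therefore worked with an equivariant C*-envelope, which agrees with the usual one exactly when the following question has a positive answer (see \cite[Remark~5.2]{Seh22} and \cite[Question~1.1]{BBD}).

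\begin{ques}\label{ques}
Is a given coaction of a discrete group on an operator algebra $\A$ the restriction of a coaction on $C^*_\env(\A)$?
\end{ques}

Sehnem \cite{Seh22} gave a positive answer for tensor algebras of product systems over submonoids of groups. Brix, Bruce, and Dor-On \cite[Theorem~3.5]{BBD} then proved the following theorem for all $\A$ with a contractive self-adjoint approximate identity.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:A}
Every normal coaction of a discrete group on an arbitrary operator algebra $\A$ extends uniquely to a normal coaction on $C^*_\env(\A)$.
\end{thm}

The proof in \cite{BBD}, which is the only earlier one we know of, first extends Katayama duality \cite{Kat84} to operator algebras, so as to express the stabilization of $\A$ as a double crossed product. It then computes the C*-envelope of this algebra in two ways, using Katsoulis' theorem on reduced crossed products \cite[Theorem~2.5]{Kat17} and a stabilization theorem \cite[Corollary~2.7]{DEG}. The double dual coaction is transported through these isomorphisms, restricted to a corner, and finally lifted from $C^*_\lambda(G)$ to $C^*(G)$. Our proof needs none of these steps. Apart from textbook facts, it uses only the Dritschel--McCullough theorem and Meyer's unitization theorem \cite{Mey01}. Neither involves groups, and both already enter \cite{BBD} through the proof of Katsoulis' theorem.

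Here is an outline. A coaction of $G$ makes $\A$ act on $\cH\otimes\ell^2(G)$, with elements of degree $g$ moving the $t$-th coordinate to the $gt$-th. We dilate this copy of $\A$ \emph{together with the coordinate projections}, so that the dilation space is again graded by $G$. Let $\phi$ be a unital completely positive extension of the resulting representation of $\A$. The unique extension property of the larger algebra shows that, for homogeneous $a$, the positive operator $\phi(a^*a)-\phi(a)^*\phi(a)$ has zero diagonal. It is therefore zero, and $\phi$ is a *-representation of $C^*_\env(\A)$ on a graded Hilbert space. The grading implements the coaction.

Several ingredients come from earlier work. The algebra we dilate is a unital enlargement of the crossed product $\A\rtimes_\delta G$, and the idea of bringing this crossed product to bear on Question~\ref{ques} is due to \cite{BBD}. For group actions, the unique extension property is combined with multiplicative domains in \cite{Kat17} and in the work of Dor-On and Thompson \cite{DT}, whose condition (S) asks for a faithful covariant representation with that property. The implementing unitary is the usual one from Fell's absorption principle and the theory of covariant representations \cite[Appendix~A]{EKQR}. What is new here is the comparison of diagonals in Lemma~\ref{lem:graded}.

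\subsection*{The role of normality}
Normality is used only once in the proof, to see that the dilated representation is completely isometric. Without it, Question~\ref{ques} can have a negative answer.

\begin{thm}[Theorem~\ref{thm:example}]\label{thm:B}
There is a coaction of a discrete group on a finite-dimensional unital operator algebra that does not extend to the C*-envelope.
\end{thm}

The example is given in \S~\ref{s:example}, and plays no part in the proof of Theorem~\ref{thm:A}.

\section{Preliminaries}

\subsection{C*-envelopes and dilations}
An \emph{operator algebra} is a norm-closed subalgebra $\A\subseteq\Bz(\cH)$, and a \emph{representation} of $\A$ is a completely contractive homomorphism into some $\Bz(\cK)$. We regard $\A$ as a generating subalgebra of $C^*_\env(\A)$. The \emph{co-universal property} says that for each completely isometric representation $\sigma$ of $\A$, there is a *-homomorphism $q\colon C^*(\sigma(\A))\to C^*_\env(\A)$ with $q\circ\sigma=\id_\A$ \cite[Proposition~4.3.5]{BLM}. All tensor products of operator algebras are spatial.

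We use the following standard facts about a unital completely positive (u.c.p.) map $\phi$ between C*-algebras \cite[Chapters~3 and~12]{Pau}. The map $\phi\otimes\id$ is u.c.p. The \emph{Schwarz inequality} $\phi(b)^*\phi(b)\leq\phi(b^*b)$ holds. The elements $b$ for which both $\phi(b^*b)=\phi(b)^*\phi(b)$ and $\phi(bb^*)=\phi(b)\phi(b)^*$ form a C*-algebra, the \emph{multiplicative domain}, on which $\phi$ is a *-homomorphism.

We quote two theorems. The first is Arveson's extension theorem \cite{Arv69}, combined with Meyer's theorem that a representation stays completely contractive when a unit is adjoined \cite[\S~3]{Mey01} (see also \cite[Theorem~2.1.13]{BLM}).

\begin{theorem}[Arveson, Meyer]\label{thm:ext}
Let $\A\subseteq\Bz(\cH)$ be an operator algebra with $I_\cH\notin\A$. Then every representation $\A\to\Bz(\cK)$ extends to a u.c.p.\ map $\Bz(\cH)\to\Bz(\cK)$.
\end{theorem}

The second is \cite[Theorems~1.1 and~1.2]{DM05}, applied to the identity representation (see also \cite[\S~2.1]{DS18}).

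\begin{theorem}[Dritschel--McCullough]\label{thm:DM}
Let $\cC\subseteq\Bz(\cL)$ be an operator algebra containing $I_\cL$. Then there are a Hilbert space $\cK\supseteq\cL$ and a unital *-representation $\pi\colon C^*(\cC)\to\Bz(\cK)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the compression of $\pi(c)$ to $\cL$ is $c$, for every $c\in\cC$;
\item $\pi$ is the only u.c.p.\ map $C^*(\cC)\to\Bz(\cK)$ that agrees with $\pi$ on $\cC$.
\end{enumerate}
\end{theorem}

Property (ii) is the \emph{unique extension property}. It passes to direct summands: if $\pi=\pi_1\oplus\pi_2$ and a u.c.p.\ map $\psi$ agrees with $\pi_1$ on $\cC$, then (ii) gives $\psi\oplus\pi_2=\pi$.

\subsection{Coactions and spectral subspaces}
Let $G$ be a discrete group with identity $e$. We write $u_g$ for the canonical unitaries in $C^*(G)$, $\tau$ for the canonical trace, and $\Delta$ for the comultiplication $u_g\mapsto u_g\otimes u_g$. The left regular representation $\lambda$ acts on the standard basis of $\ell^2(G)$ by $\lambda_ge_t=e_{gt}$. We use the definition of \cite{BBD}.

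\begin{definition}
A \emph{coaction} of $G$ on an operator algebra $\A$ is a completely contractive homomorphism $\delta\colon\A\to\A\otimes C^*(G)$ such that $(\delta\otimes\id)\circ\delta=(\id\otimes\Delta)\circ\delta$ and $\delta(\A)(I\otimes C^*(G))$ has dense span in $\A\otimes C^*(G)$. It is \emph{normal} if $\delta_\lambda:=(\id\otimes\lambda)\circ\delta$ is completely isometric.
\end{definition}

Elements of the spectral subspace $\A_g:=\{a\in\A:\delta(a)=a\otimes u_g\}$ are called \emph{homogeneous of degree $g$}. The next fact is standard (cf.\ \cite[Proposition~2.3]{BBD}), and we include its proof.

\begin{lemma}\label{lem:dense}
A completely contractive homomorphism $\delta\colon\A\to\A\otimes C^*(G)$ is a coaction exactly when the homogeneous elements have dense span in $\A$.
\end{lemma}

\begin{proof}
Let $\delta$ be a coaction. Put $\tau_g:=\tau(\,\cdot\,u_g^*)$ and $a_g:=(\id\otimes\tau_g)(\delta(a))$ for $a\in\A$. Since $(\id\otimes\tau_g)(\Delta(x))=\tau_g(x)u_g$, applying $\id\otimes\id\otimes\tau_g$ to the coaction identity gives $a_g\in\A_g$. The elements $\delta(a)(I\otimes u_g^*)$ have dense span in $\A\otimes C^*(G)$, so their images $a_g$ under the surjection $\id\otimes\tau$ have dense span in $\A$. Conversely, the coaction identity holds on each $\A_g$, and $a\otimes u_h=\delta(a)(I\otimes u_{g^{-1}h})$ for $a\in\A_g$ and $h\in G$.
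\end{proof}

\section{Construction of the coaction on the C*-envelope}

In this section, we represent the C*-envelope faithfully on a graded Hilbert space and deduce Theorem~\ref{thm:A}.

\begin{lemma}\label{lem:graded}
Let $\delta$ be a normal coaction of $G$ on an operator algebra $\A$. Then there are a faithful *-representation $\phi\colon C^*_\env(\A)\to\Bz(\cK)$ and pairwise orthogonal projections $(P_t)_{t\in G}$ on $\cK$, with strong sum $I$, such that $\phi(a)P_t=P_{gt}\phi(a)$ for all $g,t\in G$ and $a\in\A_g$.
\end{lemma}

\begin{proof}
\emph{Step 1: a graded dilation.}
Represent $C^*_\env(\A)$ faithfully on $\cH$, adding a zero summand so that $I_\cH\notin\A$. Let $p_t\in\Bz(\ell^2(G))$ be the projection onto $\Cz e_t$. Let $\cC$ be the operator algebra on $\cL:=\cH\otimes\ell^2(G)$ generated by $I$, $\delta_\lambda(\A)$, and the projections $I\otimes p_t$. By Lemma~\ref{lem:dense} and the relation $\lambda_gp_t=p_{gt}\lambda_g$, it is the closed span of the elements
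\begin{equation}\label{eq:span}
I,\qquad I\otimes p_r,\qquad a\otimes\lambda_g,\qquad a\otimes\lambda_gp_r\qquad\quad(g,r\in G,\ a\in\A_g).
\end{equation}
Take $\pi\colon C^*(\cC)\to\Bz(\cK)$ as in Theorem~\ref{thm:DM}, and put $\sigma:=\pi\circ\delta_\lambda$ and $P_t:=\pi(I\otimes p_t)$. The $P_t$ are pairwise orthogonal projections, and
\begin{equation}\label{eq:graded}
\sigma(a)P_t=P_{gt}\sigma(a)\qquad(g,t\in G,\ a\in\A_g).
\end{equation}
Summing over $t$ shows that $P:=\sum_tP_t$ commutes with $\sigma(\A)$. It also commutes with each $P_t$, so $P\cK$ reduces $\pi$. The compression of $P$ to $\cL$ is $\sum_tI\otimes p_t=I_\cL$, so $\cL\subseteq P\cK$. We may therefore replace $\cK$ by $P\cK$, and assume that $\sum_tP_t=I$. The representation $\sigma$ compresses to $\delta_\lambda$, so it is completely isometric by normality.

\emph{Step 2: comparison of diagonals.}
By Theorem~\ref{thm:ext}, $\sigma$ extends to a u.c.p.\ map $\phi\colon\Bz(\cH)\to\Bz(\cK)$. Let $V\colon\cK\to\cK\otimes\ell^2(G)$ be the isometry $V\xi:=\sum_tP_t\xi\otimes e_t$, and consider the u.c.p.\ map
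\[
\Phi\colon\Bz(\cH)\otimes\Bz(\ell^2(G))\to\Bz(\cK),\qquad\Phi(x):=V^*(\phi\otimes\id)(x)V.
\]
Its blocks are
\begin{equation}\label{eq:blocks}
P_s\,\Phi(b\otimes T)\,P_t=\langle Te_t,e_s\rangle\,P_s\,\phi(b)\,P_t\qquad(s,t\in G).
\end{equation}
Let $a\in\A_g$. By \eqref{eq:graded}, we have $P_s\phi(a)P_t=0$ unless $s=gt$, so \eqref{eq:blocks} gives
\[
\Phi(I\otimes p_r)=P_r,\qquad\Phi(a\otimes\lambda_g)=\sigma(a),\qquad\Phi(a\otimes\lambda_gp_r)=\sigma(a)P_r.
\]
Thus $\Phi$ agrees with $\pi$ on the elements \eqref{eq:span}. By the unique extension property, $\Phi=\pi$ on $C^*(\cC)$. Evaluating at $a^*a\otimes I=\delta_\lambda(a)^*\delta_\lambda(a)$ and using \eqref{eq:blocks} again, we get
\[
P_t\,\phi(a^*a)\,P_t=P_t\,\Phi(a^*a\otimes I)\,P_t=P_t\,\phi(a)^*\phi(a)\,P_t\qquad(t\in G).
\]
The operator $D:=\phi(a^*a)-\phi(a)^*\phi(a)$ is positive by the Schwarz inequality. Hence $D^{1/2}P_t=0$ for all $t$, and so $D=0$. Evaluating at $aa^*\otimes I=\delta_\lambda(a)\delta_\lambda(a)^*$ gives $\phi(aa^*)=\phi(a)\phi(a)^*$ in the same way.

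Every $\A_g$ thus lies in the multiplicative domain of $\phi$, so $\phi$ restricts to a *-homomorphism from $C^*_\env(\A)$ onto $C^*(\sigma(\A))$. Since $\sigma$ is completely isometric, the co-universal property provides a left inverse, and this restriction is faithful.
\end{proof}

The main theorem now follows by conjugating with a unitary.

\begin{theorem}\label{thm:main}
Let $\delta$ be a normal coaction of a discrete group $G$ on an operator algebra $\A$. Then there is a unique coaction $\delta_\env$ of $G$ on $C^*_\env(\A)$ that restricts to $\delta$ on $\A$, and $\delta_\env$ is normal.
\end{theorem}

\begin{proof}
Identify $\cB:=C^*_\env(\A)$ with its image in $\Bz(\cK)$ from Lemma~\ref{lem:graded}. For a unitary representation $v$ of $G$, the strong sum $W_v:=\sum_tP_t\otimes v_t$ is a unitary, and for $a\in\A_g$ we have
\[
W_v(a\otimes I)=\sum_tP_{gt}a\otimes v_{gt}=\sum_taP_t\otimes v_gv_t=(a\otimes v_g)W_v.
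\]
Hence $\gamma_v(b):=W_v(b\otimes I)W_v^*$ is an injective *-homomorphism on $\cB$ that sends $a\in\A_g$ to $a\otimes v_g$. The spaces $\A_g$ generate $\cB$, so $\gamma_v$ takes values in $\cB\otimes C^*(v(G))$.

Represent $C^*(G)$ faithfully and unitally on a Hilbert space, and put $\delta_\env:=\gamma_u\colon\cB\to\cB\otimes C^*(G)$. This map extends $\delta$. Products of homogeneous elements of $\A$ and their adjoints are homogeneous for $\delta_\env$ and have dense span in $\cB$, so $\delta_\env$ is a coaction by Lemma~\ref{lem:dense}. The *-homomorphisms $(\id\otimes\lambda)\circ\delta_\env$ and $\gamma_\lambda$ agree on generators, and $\gamma_\lambda$ is injective, so $\delta_\env$ is normal. Finally, a coaction on $\cB$ is a contractive homomorphism between C*-algebras, hence a *-homomorphism, and so it is determined by its restriction to $\A$.
\end{proof}

The equivariant C*-envelope $C^*_\env(\A,\delta)$ of \cite[Definition~3.7]{DKKLL} is co-universal among the C*-algebras that are generated by a completely isometric copy of $\A$ and carry a coaction extending $\delta$. By Theorem~\ref{thm:main}, $C^*_\env(\A)$ is one of these, so there are canonical surjections in both directions. This gives \cite[Corollary~3.6]{BBD} without an approximate identity.

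\begin{corollary}
For every normal coaction $\delta$ of a discrete group on an operator algebra $\A$, we have $C^*_\env(\A,\delta)\cong C^*_\env(\A)$ canonically.
\end{corollary}

\section{Non-normal coactions}\label{s:example}

In this section, we prove Theorem~\ref{thm:B}. Let $G$ be an infinite discrete group with property (T) whose finite-dimensional unitary representations are all trivial. The infinite simple Kazhdan groups of \cite{CR09} are examples, because finitely generated linear groups are residually finite.

Let $p\in C^*(G)$ be the Kazhdan projection \cite{AW81}. This is the central projection that acts in every unitary representation as the projection onto the invariant vectors. Put $\cQ:=(1-p)C^*(G)$ and $v_g:=(1-p)u_g$, so that $C^*(G)=\cQ\oplus\Cz$ with $u_g=(v_g,1)$. Completions such as $\cQ$ were studied by Kyed and So{\l}tan \cite{KS12}. We represent $\cQ$ faithfully and unitally, and record three facts.
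\begin{enumerate}[label=\textup{(\alph*)}]
\item The representation $v$ has no nonzero invariant vector, hence no nonzero finite-dimensional subrepresentation. So $v\otimes u$ has no nonzero invariant vector \cite[Appendix~A.1]{BHV}, and $v_g\mapsto v_g\otimes u_g$ defines a coaction on $\cQ$.
\item Since $G$ is infinite, $\lambda(p)=0$. So $\tau$ restricts to a state on $\cQ$ with $\tau(v_g)=0$ for $g\neq e$.
\item Fix a finite symmetric generating set $F\subseteq G\setminus\{e\}$. By property (T), $v$ does not have almost invariant vectors, so there is $r\in(0,1)$ with $\|1+|F|^{-1}\sum_{s\in F}v_s\|<1+r$.
\end{enumerate}
Give $\cD:=\cQ\oplus C^*(G)$ the direct sum of the coaction in (a) and $\Delta$, and give $M_2(\cD)$ the entrywise coaction. For $s\in F$, the element $x_s:=(v_s,ru_s)\in\cD$ has degree $s$. By Lemma~\ref{lem:dense}, the coaction restricts to a coaction $\delta$ on the finite-dimensional unital algebra
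\[
\A:=\left\{\begin{pmatrix}\mu1&x\\0&\mu1\end{pmatrix}:\mu\in\Cz,\ x\in\spn(\{1\}\cup\{x_s:s\in F\})\right\}.
\]

\begin{theorem}\label{thm:example}
The coaction $\delta$ does not extend to a coaction on $C^*_\env(\A)$.
\end{theorem}

\begin{proof}
The trivial character of $C^*(G)$ gives a quotient map $\cD\to\cQ\oplus\Cz$ sending $x_s$ to $y_s:=(v_s,r)$. By (b), the u.c.p.\ map
\[
\cQ\oplus\Cz\to\cQ\oplus\cQ\oplus\Cz=\cD,\qquad(b,\mu)\mapsto\big(b,\ rb+(1-r)\tau(b)1,\ \mu\big),
\]
sends $y_s$ back to $x_s$. Hence the quotient map embeds $\A$ completely isometrically in $M_2(\cQ\oplus\Cz)$. With $z:=(0,1)$, we have
\begin{equation}\label{eq:z}
1-y_s^*y_s=(1-r^2)z\qquad\text{and}\qquad y_sz=rz.
\end{equation}
View $\cQ\oplus\Cz$ diagonally inside $M_2(\cQ\oplus\Cz)$. The C*-algebra generated by the copy of $\A$ contains the scalar matrices, each $y_s$, and $z$, so it is all of $M_2(\cQ\oplus\Cz)$. Let $q\colon M_2(\cQ\oplus\Cz)\to C^*_\env(\A)$ be the canonical surjection. The element of $\A$ with zero diagonal and upper right entry $1+|F|^{-1}\sum_sy_s$ has norm $1+r$. If $q(z)$ were zero, then $q$ would strictly decrease this norm by (c). Thus $q(z)\neq0$.

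Suppose that $\delta$ extends, and fix $s\in F$. The images under $q$ of the scalar matrices then have degree $e$, and so $q(y_s)$ has degree $s$. By the first relation in \eqref{eq:z}, $q(z)$ has degree $e$. By the second, it also has degree $s\neq e$. This forces $q(z)=0$, a contradiction.
\end{proof}

\end{document}
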